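\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[textwidth=16cm,textheight=23cm,centering]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{construction}{\bf Construction}
\newtheorem{claim}{\bf Claim}
\numberwithin{equation}{section}

\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
\newcommand{\E}{\mathcal E}
\newcommand{\N}{\mathcal N}
\newcommand{\PP}{\mathcal P}
\newcommand{\Q}{\mathcal Q}
\newcommand{\sd}{\mathbin{\triangle}}

\title{\bf Complete product theorems for cross $t$-intersecting families of permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
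Families $\F,\G\subseteq S_n$ are cross $t$-intersecting if each member of $\F$ agrees with each member of $\G$ in at least $t$ places. A family is non-trivial if it lies in no coset of the pointwise stabilizer of $t$ points. For every $n$ above an absolute constant and for \emph{every} $t$, we determine the maximum of $|\F||\G|$ and the extremal pairs
\begin{itemize}
\item among all cross $t$-intersecting pairs;
\item among those for which $\F\cup\G$ is non-trivial;
\item among those for which both $\F$ and $\G$ are non-trivial.
\end{itemize}
The first result is a product counterpart of the complete intersection theorem of Keller, Kupavskii, Lifshitz and Sheinfeld. The other two were obtained by Wen and Lv for $n\geq400t$. For large $n$ we show that their bounds hold whenever $n\geq\frac{2e-1}{e-1}t+3$, which is best possible up to an additive $2$, and we find what replaces them below this threshold. The product problem turns out to have a transition at $n-t\sim2\sqrt n$. Above it the two extremal families coincide, and below it one of them is a single permutation. The proofs apply spreadness to symmetric differences with a variable centre.
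\end{abstract}

\section{Introduction}
\subsection{Background}
The Erd\H os--Ko--Rado theorem \cite{EKR} describes the largest $t$-intersecting families of $k$-subsets of $[n]=\{1,\ldots,n\}$ when $n$ is large, and the Hilton--Milner--Frankl theorem \cite{HM,Frankl} describes the largest non-trivial ones. Ahlswede and Khachatrian \cite{AK96,AK97} solved both problems for all parameters. We study the product versions of these two problems for permutations.

We identify $\sigma\in S_n$ with the set of \emph{cells} $\{(i,\sigma(i)):i\in[n]\}\subseteq[n]^2$, and call its subsets \emph{partial permutations}. Thus $\F,\G\subseteq S_n$ are \emph{cross $t$-intersecting} if $|\sigma\cap\tau|\geq t$ for all $\sigma\in\F$ and $\tau\in\G$, and $\F$ is \emph{$t$-intersecting} if this holds with $\G=\F$. A family is \emph{non-trivial} if its members have fewer than $t$ cells in common, and a pair $(\F,\G)$ is \emph{non-trivial} if $\F\cup\G$ is. Families, or pairs of families, are \emph{isomorphic} if they correspond under a map $\sigma\mapsto\alpha\sigma\beta$ with $\alpha,\beta\in S_n$. Throughout, $d_i$ is the number of derangements of $i$ points, and
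\[
m:=n-t,\qquad h:=m!-d_m-d_{m-1}.
\]

The subject goes back to Deza and Frankl \cite{DF}; the extremal families for $t=1$ were found in \cite{CK,LM}. Ellis, Friedgut and Pilpel \cite{EFP} proved that cross $t$-intersecting families satisfy $|\F||\G|\leq m!^2$ when $n$ is large in terms of $t$. Keller, Lifshitz, Minzer and Sheinfeld \cite{KLMS} extended this to $n\geq Ct$ for an absolute constant $C$. For a single family much more is known. Let $\F_i(n,t)$ consist of the permutations fixing at least $t+i$ points of $[t+2i]$. After work of Kupavskii and Zakharov \cite{KZ}, Kupavskii \cite{Kup} and Saengrungkongka \cite{Sae}, a conjecture from \cite{EFP} was confirmed for large $n$ by Keller, Kupavskii, Lifshitz and Sheinfeld.

\begin{theorem}[\cite{KKLS}]\label{thmKKLS}
If $n$ is sufficiently large and $1\leq t\leq n$, then the maximum size of a $t$-intersecting family in $S_n$ is $\max_i|\F_i(n,t)|$.
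\end{theorem}

The non-trivial problem involves two constructions of Ellis \cite{Ellis}. Let $I=\{(i,i):i\in[t]\}$ and $\C=\{\sigma\in S_n:I\subseteq\sigma\}$. For a partial permutation $\pi\subseteq[t+1,n]^2$ of size $m-1$, put
\[
\N(\pi)=\{\sigma\in\C:\sigma\cap\pi\neq\emptyset\},\qquad
\E(\pi)=\{\sigma\in S_n:\pi\subseteq\sigma,\ |I\setminus\sigma|=1\}.
\]
Then $|\N(\pi)|=h$ and $|\E(\pi)|=t$.

\begin{construction}\label{con1}
The pair $(\N(\pi),\ \C\cup\E(\pi))$. It is non-trivial, with product $h(m!+t)$.
\end{construction}

\begin{construction}\label{con2}
The pair $(\N(\pi')\cup\E(\pi),\ \N(\pi)\cup\E(\pi'))$, where $m\geq3$ and $\E(\pi),\E(\pi')$ are cross $t$-intersecting. The latter condition holds if $\pi=\pi'$, and for $t\geq2$ it means that $|\pi\cap\pi'|\geq2$. Both families are non-trivial and have size $h+t$.
\end{construction}

Ellis \cite{Ellis} established extremal properties of these pairs for $n$ large in terms of $t$. The strongest result so far, and the closest to ours, is due to Wen and Lv.

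\begin{theorem}[{\cite[Theorem 1.4]{WL}}]\label{thmWL}
Let $n\geq400t$, and let $\F,\G\subseteq S_n$ be cross $t$-intersecting.
\begin{itemize}
\item[\rm(i)] A non-trivial pair $(\F,\G)$ has $|\F||\G|\leq h(m!+t)$. Up to order and isomorphism, only Construction \ref{con1} gives equality.
\item[\rm(ii)] Non-trivial families $\F,\G$ have $|\F||\G|\leq(h+t)^2$. Up to isomorphism, only Construction \ref{con2} gives equality.
\end{itemize}
\end{theorem}

They also observed that both bounds fail for large $t$ if $n/t$ tends to a constant between $1$ and $\kappa:=(2e-1)/(e-1)=2.5819\ldots$. For general $t\leq n$, even the unrestricted maximum of $|\F||\G|$ appears to have been unknown.

\subsection{Main results}
Smaller values of $n/t$ require a third construction, modelled on the Frankl families; for related pairs of set systems see \cite{FLST}. For a partial permutation $K$, write
\[
\B(K,a)=\{\sigma\in S_n:|K\setminus\sigma|\leq a\}.
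\]

\begin{construction}\label{con3}
A \emph{type} is a pair $(a,b)$ of non-negative integers with $a+b\leq m$. A \emph{Frankl pair} of type $(a,b)$ is a pair $(\B(K,a),\B(K,b))$ with $|K|=t+a+b$. It is cross $t$-intersecting.
\end{construction}

Let $d(u,i)=\sum_{j=0}^i(-1)^j\binom ij(u-j)!$ be the number of permutations of $u$ points that avoid a given partial permutation of size $i$. The first family of a Frankl pair has size
\begin{equation}\label{eqM}
M(a,b):=\sum_{i=0}^a\binom{t+a+b}{i}d(m-a-b+i,\,i),
\end{equation}
and the product of the two sizes is $w(a,b):=M(a,b)M(b,a)$. With the maxima taken over types, set
\[
W=\max w(a,b),\qquad W_1=\max_{(a,b)\neq(0,0)}w(a,b),\qquad W_2=\max_{1\leq a,b\leq m-2}w(a,b).
\]
If $t\geq n-1$, two non-empty cross $t$-intersecting families are the same singleton. Our main theorem covers all other values of $t$.

\begin{theorem}\label{thmmain}
There is an absolute constant $n_0$ with the following property. Let $n\geq n_0$ and $1\leq t\leq n-2$, and let $\F,\G\subseteq S_n$ be cross $t$-intersecting.
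\begin{itemize}
\item[\rm(i)] We have $|\F||\G|\leq W$, with equality only for Frankl pairs.
\item[\rm(ii)] If $(\F,\G)$ is non-trivial, then $|\F||\G|\leq\max\{h(m!+t),W_1\}$. Equality holds only for Frankl pairs or, up to order and isomorphism, for Construction \ref{con1}.
\item[\rm(iii)] If $\F$ and $\G$ are both non-trivial and $t\leq n-3$, then $|\F||\G|\leq\max\{(h+t)^2,W_2\}$. Equality holds only for Frankl pairs or, up to isomorphism, for Construction \ref{con2}. For $t=n-2$ the corresponding bound is $9$.
\end{itemize}
Each of these bounds is attained.
\end{theorem}

For $n>2t$ only two Frankl pairs compete with Ellis's constructions. Their products are
\begin{equation}\label{eqsmall}
w(0,1)=(m-1)!^2\big((t+1)m-t\big),\qquad
w(1,1)=(m-1)!^2\Big(t+2-\frac{t+1}{m-1}\Big)^2=|\F_1(n,t)|^2.
\end{equation}

\begin{corollary}\label{corthreshold}
Let $n$ be sufficiently large and $n\geq2t+1$. The bounds in Theorem \ref{thmmain} {\rm(ii)} and {\rm(iii)} equal
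\[
\max\{h(m!+t),\,w(0,1),\,w(1,1)\}\qquad\text{and}\qquad\max\{h+t,\,|\F_1(n,t)|\}^2,
\]
respectively. Both parts of Theorem \ref{thmWL} hold if $n\geq\kappa t+3$, and both fail if $n\leq\kappa t+1$.
\end{corollary}

\begin{corollary}\label{corsingle}
Let $n$ be sufficiently large and $n\geq2t+1$. A non-trivial $t$-intersecting family in $S_n$ has at most $\max\{h+t,|\F_1(n,t)|\}$ members. Equality holds only for copies of $\N(\pi)\cup\E(\pi)$ or $\F_1(n,t)$.
\end{corollary}

For $n\leq2t$ the largest $t$-intersecting families are already non-trivial, so Corollary \ref{corsingle} and Theorem \ref{thmKKLS} together solve the Hilton--Milner--Frankl problem in large symmetric groups.

One might expect $W$ to be the square of the bound in Theorem \ref{thmKKLS}. The next result shows when this is so. Call a type \emph{optimal} if $w(a,b)=W$.

\begin{theorem}\label{thmtype}
Fix $0<\varepsilon<1$, and let $n$ be sufficiently large.
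\begin{itemize}
\item[\rm(i)] If $n\geq2t+1$, then $(0,0)$ is the only optimal type, and $W=m!^2$.
\item[\rm(ii)] If $(2+\varepsilon)\sqrt n\leq m\leq n/2$, then every optimal type has $a=b\geq1$, and $W=\max_i|\F_i(n,t)|^2$.
\item[\rm(iii)] If $2\leq m\leq(2-\varepsilon)\sqrt n$, then $(0,m)$ and $(m,0)$ are the only optimal types. Hence an extremal pair consists of one permutation and the Hamming ball of radius $m$ around it.
\end{itemize}
\end{theorem}

Theorem \ref{thmmain} is deduced from a stability theorem that is uniform in $t$.

\begin{theorem}\label{thmstab}
For every $\eta>0$ there is $\gamma>0$ such that the following holds for all sufficiently large $n$ and all $1\leq t\leq n-2$. If $\F,\G\subseteq S_n$ are cross $t$-intersecting and $|\F||\G|\geq\eta W$, then some Frankl pair $(\A,\B)$ satisfies
\begin{itemize}
\item[\rm(i)] $|\F\setminus\A|\leq n^{-10}|\F|$ and $|\G\setminus\B|\leq n^{-10}|\G|$;
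\item[\rm(ii)] either $\F\subseteq\A$ and $\G\subseteq\B$, or $|\F||\G|\leq(1-\gamma)|\A||\B|$.
\end{itemize}
\end{theorem}

Some lower bound on $n$ is necessary in Theorem \ref{thmmain}. The even and the odd permutations of $\{1,2,3\}$ form a cross $(n-2)$-intersecting pair with product $9$, whereas $W=4$ for $(n,t)=(3,1)$ and $W=7$ for $(n,t)=(4,2)$. We have not computed $n_0$, and our proof gives a very large value. So Theorem \ref{thmWL} is not superseded for the finitely many pairs $(n,t)$ with $400t\leq n<n_0$.

\subsection{Our approach}
The only external result we use is the spread lemma. Passing to a maximal dense restriction, and separating two spread families by a random colouring, are ideas from \cite{ALWZ,KZ}. Encoding a permutation by its deviation from a fixed one is close to the encoding in \cite{KKLS}. The last step of Section \ref{sec41} follows \cite{Ellis,WL}. Two further ideas take the place of the iterated approximation and the peeling used in earlier work.
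\begin{itemize}
\item \emph{Pieces with a variable centre.} Cross $t$-intersection says that $|\sigma\sd\tau|\leq2m$. We consider subfamilies, called pieces, whose symmetric differences with some centre are spread. Restricting such a family of differences amounts to moving the centre. A piece of $\F$ and a piece of $\G$ have a small product unless their centres coincide.
\item \emph{Comparing the largest pieces.} Let $\alpha$ and $\beta$ be the factors lost in passing from $\F$ and $\G$ to their largest pieces. Decomposing $\F$ around the centre of the largest piece of $\G$ gives $\alpha^3=O(\beta)$. By symmetry $\beta^3=O(\alpha)$, so both losses are bounded, and this forces a common centre.
\end{itemize}

\subsection{Organization}
Section \ref{sec2} contains the counting lemmas. Theorem \ref{thmstab} is proved in Section \ref{sec3}, Theorem \ref{thmmain} and its corollaries in Section \ref{sec4}, and Theorem \ref{thmtype} in Section \ref{sec5}.

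\section{Preliminaries and counting lemmas}\label{sec2}
From now on $n$ is sufficiently large and $2\leq m\leq n-1$. Asymptotic notation refers to $n\to\infty$. It is uniform in $t$, and may depend on $\eta$ and $\varepsilon$. We write $(n)_i=n!/(n-i)!$, $\lambda=t/m$ and $L=en/m$. We use the standard inequality
\begin{equation}\label{eqfact}
u!/v!\geq(u/e)^{u-v}\qquad(0\leq v\leq u).
\end{equation}
The permutations containing a fixed partial permutation of size $n-u$ correspond to the permutations of $u$ points. We apply the following to them.

\begin{lemma}\label{lemavoid}
For $u\geq2$, a uniformly random permutation of $u$ points avoids a given partial permutation with probability at least $d_u/u!\geq1/3$. It contains at least $i$ of its cells with probability at most $1/i!$.
\end{lemma}
\begin{proof}
Extend the partial permutation to a full one. The first assertion then concerns derangements, and the second is the union bound $\binom ui/(u)_i$.
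\end{proof}

For $0\leq a\leq u\leq n$, define
\[
U(u,a)=\binom{n-u+a}{a}u!.
\]
Let $|K|=n-u+a$. Every member of $\B(K,a)$ contains $K\setminus D$ for some $a$-subset $D$ of $K$, and it determines $D$ if it also avoids $D$. Hence
\begin{equation}\label{eqball}
\max\{1/3,\,1-a/u\}\,U(u,a)\leq|\B(K,a)|\leq U(u,a)\qquad(u\geq2).
\end{equation}
If $u\leq1$, then $\B(K,a)$ is a singleton, and the upper bound still holds. If $u\geq2$ and $a\geq1$, then any given cell is avoided by some member of $\B(K,a)$, so this family is non-trivial.

For a type $(a,b)$, write $k=t+a+b$ and
\[
T(a,b)=U(m-b,a)\,U(m-a,b)=\binom ka\binom kb(m-a)!\,(m-b)!.
\]
Then $w(a,b)\leq T(a,b)$. Call the type \emph{proper} if $a,b\leq m-2$; in this case $w(a,b)\geq T(a,b)/9$. A Frankl pair of improper type has a singleton $\{\sigma\}$ on one side. Up to order, it is therefore contained in the pair $(\{\sigma\},\B(\sigma,m))$ of type $(0,m)$. Finally, \eqref{eqfact} and a direct calculation give
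\begin{gather}
T(a,b)\leq m!^2\,\frac{L^{a+b}}{a!\,b!},\label{eqcrude}\\
\frac{T(a-1,b)}{T(a,b)}=\frac{a(m-a+1)(t+a)}{(t+a+b)^2}\qquad(a\geq1).\label{eqratio}
\end{gather}

\begin{lemma}\label{lemtypes}
Fix $\eta>0$.
\begin{itemize}
\item[\rm(i)] Every type satisfies $T(a,b)\leq12W$.
\item[\rm(ii)] If $w(a,b)\geq\eta W$, then $ab\leq12n$. If also $m\geq n/10$, then $a,b=O(1)$.
\item[\rm(iii)] If $m\geq n/10$ and $a,b=O(1)$, then $w(a,b)=(1-o(1))T(a,b)=\big(\frac{\lambda^{a+b}}{a!\,b!}+o(1)\big)m!^2$.
\item[\rm(iv)] The type $(0,0)$ is the only optimal type if $m\geq t+1$, and is not optimal if $m\leq t$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) Only the improper types need attention. By \eqref{eqball},
\[
T(0,m-1)\leq T(0,m)=(n)_m\leq3w(0,m).
\]
Moreover $T(1,m-1)=\frac n{t+1}(n)_m$. This is at most $12W$ if $t\geq n/4$, and at most $n\cdot n!\leq m!^2\leq W$ otherwise.

(ii) Suppose that $a\geq b$ and $ab>12n$. For $a/2<i\leq a$ we have $m-i+1>b$ and $t+i+b\leq\min\{n,3(t+i)\}$. So \eqref{eqratio} gives $T(i-1,b)/T(i,b)\geq ab/(6n)>2$. Thus $T(\lfloor a/2\rfloor,b)\geq2^{\sqrt n}\eta W$, contradicting (i). The second assertion follows from \eqref{eqcrude}, since $L\leq10e$ and $W\geq m!^2$.

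(iii) This follows from \eqref{eqball} and the formula for $T$.

(iv) If $m\geq t+1$, then $\lambda<1$, so an optimal type has $a,b\leq1$ by (ii) and (iii). Now use \eqref{eqsmall}. We have $w(0,0)-w(0,1)=(m-1)!^2(m-1)(m-t)$. Also, $t+2-\frac{t+1}{m-1}$ is less than $m$ when $m\geq t+1$, and greater than $m$ when $m=t>3$.
\end{proof}

The product $U(u,a)U(v,b)$ equals $T(a,b)$ when $a+v=b+u=m$. The next lemma shows that each unit of slack in these equations costs a power of $n$.

\begin{lemma}\label{lemslack}
Let $0\leq a\leq u\leq n$ and $0\leq b\leq v\leq n$. Put $x=m-a-v$, $y=m-b-u$ and $j=x+y$. If $j\geq0$ and $\min\{x,y\}\geq-j/40$, then
\[
U(u,a)\,U(v,b)\leq12\,n^{-j/5}\,W.
\]
\end{lemma}
\begin{proof}
Note that $x-y=(u-a)-(v-b)$. Put $R=n^{1/4}/6$. We first show that
\begin{equation}\label{eqslack}
U(u,a)\,U(v,b)\leq12R^{-j}W\qquad\text{if }x,y\geq0.
\end{equation}
Here $u,v\leq m$ and $a+b\leq m$.

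\smallskip\noindent{\bf Case 1.} $m\leq n^{3/4}$.

We use induction on $j$, the case $j=0$ being Lemma \ref{lemtypes} (i). By symmetry, let $x\geq y$. If $x>y$, then $u>a$. Replacing $a$ by $a+1$ lowers $x$ by one and multiplies $U(u,a)$ by
\[
\frac{n-u+a+1}{a+1}\geq\frac{n-m}m\geq R.
\]
If $x=y\geq1$, replace $(u,a)$ by $(u+1,a+1)$. This lowers both $x$ and $y$ by one and multiplies $U(u,a)$ by $(n-u)(u+1)/(a+1)\geq n-m\geq R^2$.

\smallskip\noindent{\bf Case 2.} $m>n^{3/4}$ and $\max\{a,b\}\geq\sqrt n$, say $a\geq\sqrt n$.

By \eqref{eqfact}, $u!\leq m!(e/m)^{b+y}$ and $v!\leq m!(e/m)^{a+x}$. As $L\leq en^{1/4}$, we obtain
\[
U(u,a)U(v,b)\leq m!^2\Big(\frac em\Big)^j\frac{L^a}{a!}\cdot\frac{L^b}{b!}\leq WR^{-j}\Big(\frac{eL}a\Big)^ae^L\leq WR^{-j}.
\]

\smallskip\noindent{\bf Case 3.} $m>n^{3/4}$ and $a,b<\sqrt n$.

Since $u+y=m-b$, inequality \eqref{eqfact} gives
\[
\frac{U(m-b,a)}{U(u,a)}=\frac{(m-b)!}{u!}\prod_{i=u}^{m-b-1}\frac{n-i}{n-i+a}\geq\Big(\frac{m-b}{e(1+a)}\Big)^y\geq R^y.
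\]
Likewise $U(m-a,b)\geq R^xU(v,b)$, and Lemma \ref{lemtypes} (i) completes the proof of \eqref{eqslack}.

\smallskip
Finally, suppose that one of $x,y$ is negative, say $x<0$. Then $y\geq j$ and $v-b\geq y-x\geq|x|$. Replacing $v$ by $v-|x|$ turns $x$ into $0$ and divides $U(v,b)$ by at most $n^{|x|}\leq n^{j/40}$. By \eqref{eqslack}, the original product is at most $12n^{j/40}R^{-j}W\leq12n^{-j/5}W$.
\end{proof}

\section{Approximating families via pieces}\label{sec3}
A non-empty family $\mathcal S$ of sets is \emph{$r$-spread} if every set $X$ is contained in at most $r^{-|X|}|\mathcal S|$ of its members. We need the following form of the spread lemma of Alweiss, Lovett, Wu and Zhang. It is a special case of the version stated in \cite[Theorem 2.5]{WL}.

\begin{theorem}[\cite{ALWZ,FKNP,Tao}]\label{thmspread}
There is an absolute constant $c_0$ with the following property. Let $\mathcal S$ be an $r$-spread family of subsets of a finite set $\Omega$, each of size at most $\ell$, where $\ell\geq2$. Let $c_0r^{-1}\ln\ell\leq p\leq1$, and select the elements of $\Omega$ independently with probability $p$. Then the selected set contains a member of $\mathcal S$ with probability at least $0.9$.
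\end{theorem}

\subsection{Pieces and their centres}
Fix $r=n^{1/50}$ and $p=n^{-1/60}$. A non-empty family $\PP\subseteq S_n$ is a \emph{piece} with \emph{centre} $K\subseteq[n]^2$ and \emph{radius} $\rho$ if the sets $\sigma\sd K$, $\sigma\in\PP$, all have size $\rho$ and form an $r$-spread family. For example, $\{\sigma\}$ is a piece with centre $\sigma$ and radius $0$.

Each cell of $K$ lies in more than half of the members of $\PP$. So any two cells of $K$ lie in a common permutation, and $K$ is a partial permutation. The numbers $u=|\sigma\setminus K|$ and $a=|K\setminus\sigma|$ satisfy
\begin{equation}\label{eqpar}
u+a=\rho,\qquad u-a=n-|K|.
\end{equation}
Hence they do not depend on $\sigma\in\PP$, and we call $(u,a)$ the \emph{parameters} of the piece. We have $\PP\subseteq\B(K,a)$, and so $|\PP|\leq U(u,a)$.

\begin{lemma}\label{lemexist}
Let $\F'\subseteq S_n$ be non-empty, and suppose that $|\sigma\sd K|=\rho$ for all $\sigma\in\F'$. Then for some $X\subseteq[n]^2$ there is a piece $\PP\subseteq\F'$ with centre $K\sd X$ and radius $\rho-|X|$ such that $|\PP|\geq r^{-|X|}|\F'|$.
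\end{lemma}
\begin{proof}
Take an inclusion-maximal $X$ for which $\PP=\{\sigma\in\F':X\subseteq\sigma\sd K\}$ has size at least $r^{-|X|}|\F'|$. For $\sigma\in\PP$ we have $\sigma\sd(K\sd X)=(\sigma\sd K)\setminus X$. These sets are $r$-spread by the maximality of $X$.
\end{proof}

In the rest of this section, $\F$ and $\G$ are cross $t$-intersecting. Equivalently, $|\sigma\sd\tau|\leq2m$ for all $\sigma\in\F$ and $\tau\in\G$.

\begin{lemma}\label{lemtwo}
Let $\PP\subseteq\F$ and $\Q\subseteq\G$ be pieces with centres $K,K'$ and radii $\rho,\rho'$. Put $\delta=|K\sd K'|$ and $j=2m-\rho-\rho'$. Then
\[
j\geq(1-8p)\delta\qquad\text{and}\qquad|\PP||\Q|\leq12\,n^{-j/5}\,W.
\]
\end{lemma}
\begin{proof}
Independently colour each cell red with probability $p$, blue with probability $p$, and not at all otherwise. Apply Theorem \ref{thmspread} with $\ell=2n$ to each colour. With probability at least $0.8$, there are $\sigma\in\PP$ and $\tau\in\Q$ such that $\sigma\sd K$ is entirely red and $\tau\sd K'$ is entirely blue. By Markov's inequality, with probability at least $1/2$ at most $4p\delta$ cells of $K\sd K'$ are coloured. Fix a colouring with both properties. Then
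\[
2m\geq|\sigma\sd\tau|=\big|(\sigma\sd K)\sd(\tau\sd K')\sd(K\sd K')\big|\geq\rho+\rho'+\delta-8p\delta,
\]
which is the first assertion. In particular $0\leq\delta\leq2j$.

Let $(u,a)$ and $(v,b)$ be the parameters of $\PP$ and $\Q$, and define $x,y$ as in Lemma \ref{lemslack}. By \eqref{eqpar}, $x+y=j$ and $|x-y|=\big||K|-|K'|\big|\leq\delta$. Hence $\min\{x,y\}\geq(j-\delta)/2\geq-4p\delta\geq-j/40$, and Lemma \ref{lemslack} gives the second assertion.
\end{proof}

We now decompose one family into layers around the centre of a piece of the other.

\begin{lemma}\label{lemlayer}
Let $\Q\subseteq\G$ be a piece with centre $K$ and radius $\rho$. For $i\in\mathbb Z$, put
\[
\F^i=\{\sigma\in\F:|\sigma\sd K|=2m-\rho-i\}.
\]
If $\F^i\neq\emptyset$, then there are a piece $\PP\subseteq\F^i$ and an integer $j\geq|i|$ such that
\begin{itemize}
\item[\rm(i)] $|\F^i|\leq n^{j/25}|\PP|$ and $|\PP||\Q|\leq12n^{-j/5}W$;
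\item[\rm(ii)] if $j=0$, then $\F^0$ is itself a piece with centre $K$;
\item[\rm(iii)] if $i<0$, then $j\geq1/(16p)$.
\end{itemize}
\end{lemma}
\begin{proof}
Apply Lemma \ref{lemexist} to $\F^i$, obtaining $X$ and $\PP$. Then apply Lemma \ref{lemtwo} to $\PP$ and $\Q$. Here $\delta=|X|$ and $j=i+\delta$. Since $0\leq\delta\leq2j$, we have $|i|\leq j$ and $r^\delta\leq n^{j/25}$, which proves (i). If $j=0$, then $i=0$ and $X=\emptyset$, so $\PP=\F^0$. If $i<0$, then $1\leq\delta-j\leq8p\delta\leq16pj$.
\end{proof}

\subsection{The stability theorem}
One more lemma is needed. It shows that a single permutation outside one side of a Frankl pair excludes a constant proportion of the other side.

\begin{lemma}\label{lemkill}
For every $\eta>0$ there is $\gamma>0$ such that the following holds. Let $(\A,\B)$ be a Frankl pair of proper type with $|\A||\B|\geq\eta W/2$, and let $\sigma\in S_n\setminus\A$. Then at least $2\gamma|\B|$ members $\tau$ of $\B$ satisfy $|\sigma\cap\tau|<t$.
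\end{lemma}
\begin{proof}
Write $(\A,\B)=(\B(K,a),\B(K,b))$ and $\ell=|K\setminus\sigma|\geq a+1$. Choose $E\subseteq K\setminus\sigma$ of size $\min\{\ell,a+3\}$. For a $b$-subset $D$ of $K\setminus E$, let $\tau$ be uniformly random among the $(m-a)!$ permutations containing $K\setminus D$. Let $Y$ count the cells of $\sigma\cap\tau$ outside $K\setminus D$. Then
\[
|\sigma\cap\tau|\leq t+a-|E|+Y.
\]
We apply Lemma \ref{lemavoid}, noting that $m-a\geq2$. If $\ell\leq a+2$, then $D\subseteq\sigma$. With probability at least $1/3$ we have $Y=0$, and hence also $\tau\cap D=\emptyset$. If $\ell\geq a+3$, then with probability at least $1/3-1/6$ we have $\tau\cap D=\emptyset$ and $Y\leq2$. In either case, at least $(m-a)!/6$ permutations $\tau$ satisfy $K\setminus\tau=D$ and $|\sigma\cap\tau|<t$.

Now sum over $D$ and use $|\B|\leq\binom kb(m-a)!$. The proportion of such $\tau$ in $\B$ is at least $1/6$ if $b=0$. If $t\geq3$, it is at least
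\[
\frac16\binom{k-a-3}{b}\Big/\binom kb\geq\frac16\Big(1+\frac b{t-2}\Big)^{-(a+3)}.
\]
By Lemma \ref{lemtypes} (ii), this is bounded below by a positive constant. Indeed, $a,b=O(1)$ if $m\geq n/10$, and $(a+3)b\leq15n\leq17(t-2)$ otherwise. If $t\leq2$, then $a=b=0$ by Lemma \ref{lemtypes} (ii) and (iii).
\end{proof}

\noindent{\bf Proof of Theorem \ref{thmstab}.}
Let $|\F|/\alpha$ and $|\G|/\beta$ be the largest sizes of pieces contained in $\F$ and in $\G$. Take a piece $\Q\subseteq\G$ of size $|\G|/\beta$, with centre $K$ and radius $\rho$, and define the layers $\F^i$ as in Lemma \ref{lemlayer}.

Since $\sum_{i\in\mathbb Z}2^{-|i|}=3$, some $i$ has $|\F^i|\geq2^{-|i|}|\F|/3$. Let $\PP$ and $j$ be given by Lemma \ref{lemlayer} for this $i$. Then
\[
\alpha\leq|\F|/|\PP|\leq3\cdot2^jn^{j/25}\leq3n^{j/20},
\]
and therefore
\begin{equation}\label{eqkey}
\eta W\leq|\F||\G|\leq3n^{j/20}\beta\,|\PP||\Q|\leq36\beta\,n^{-3j/20}\,W.
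\end{equation}
Together these give $\alpha^3\leq27n^{3j/20}\leq972\beta/\eta$. Exchanging the roles of $\F$ and $\G$ gives $\beta^3\leq972\alpha/\eta$. Hence $\max\{\alpha,\beta\}^2\leq972/\eta$.

Now \eqref{eqkey} shows that $n^{3j/20}=O(1)$, so $j=i=0$. Thus $\F^0$ is a piece with centre $K$ and radius $2m-\rho$, and $|\F^0|\geq|\F|/3$.

Put $s=n-|K|$. Every permutation satisfies $|\sigma\sd K|=s+2|K\setminus\sigma|$. So $2m-\rho=s+2a$ and $\rho=s+2b$ for some integers $a,b\geq0$. Adding these equations gives $|K|=t+a+b$. Hence $(\A,\B):=(\B(K,a),\B(K,b))$ is a Frankl pair.

The family $\F\setminus\A$ is the union of the non-empty layers $\F^i$ with $i<0$, of which there are at most $n$. By Lemma \ref{lemlayer} (i) and (iii), each of them satisfies
\[
|\F^i|\leq12n^{-4j/25}\,\frac W{|\Q|}\leq\frac{12\beta}{\eta}\,n^{-4j/25}|\F|
\]
for some $j\geq n^{1/60}/16$. So $|\F\setminus\A|\leq n^{-10}|\F|$. The same argument with the families exchanged, using the piece $\F^0$ in place of $\Q$ and $3$ in place of $\beta$, gives $|\G\setminus\B|\leq n^{-10}|\G|$. This proves (i), and shows that $|\A||\B|\geq\eta W/2$.

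If the type is improper, say $\A=\{\sigma\}$, then (i) forces $\F=\{\sigma\}$. So $\G\subseteq\B(\sigma,m)$, and we replace $(\A,\B)$ by $(\{\sigma\},\B(\sigma,m))$. Suppose instead that the type is proper and, say, $\F\not\subseteq\A$. Lemma \ref{lemkill} gives $|\G\cap\B|\leq(1-2\gamma)|\B|$, whence
\[
|\F||\G|\leq(1-n^{-10})^{-2}(1-2\gamma)|\A||\B|\leq(1-\gamma)|\A||\B|.
\]
This proves (ii).\hfill$\square$

\section{The product bounds}\label{sec4}
Theorem \ref{thmmain} (i) follows at once from Theorem \ref{thmstab} with $\eta=1$. We refer to the other two maximization problems as \emph{Problem {\rm(ii)}} and \emph{Problem {\rm(iii)}}. A pair is \emph{admissible} if it satisfies the hypotheses of the problem under discussion, and \emph{extremal} if it also has maximum product.

\subsection{The range $n\geq2t+1$}\label{sec41}
Here $\lambda<1$ and $W=m!^2$. Put $c=1-1/e$, so that $h=(c+o(1))m!$. We begin with a variant of \cite[Lemma 3.2]{WL}.

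\begin{lemma}\label{lemcoset}
Let $n\geq2t+1$, and let $\F,\G$ be cross $t$-intersecting.
\begin{itemize}
\item[\rm(i)] Let $X$ be a partial permutation of size $t$, and let $\sigma\in S_n$. The number of permutations $\tau\supseteq X$ with $|\sigma\cap\tau|\geq t$ is $h$ if $|X\setminus\sigma|=1$, and at most $m!/2$ if $|X\setminus\sigma|\geq2$.
\item[\rm(ii)] If $\F\not\subseteq\C$, then either $|\G\cap\C|\leq h-d_{m-1}$, or there is $\pi$ with $\F\setminus\C\subseteq\E(\pi)$ and $\G\cap\C\subseteq\N(\pi)$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) We may take $X=I$. If $|I\setminus\sigma|=1$, then $\pi=\sigma\cap[t+1,n]^2$ has size $m-1$. We have $\sigma\in\E(\pi)$, and the permutations in question form $\N(\pi)$. If $|I\setminus\sigma|\geq2$, then $\tau$ must contain two cells of $\sigma$ outside $I$, and Lemma \ref{lemavoid} applies.

(ii) Since $m!/2\leq h-d_{m-1}$, we may assume that each member of $\F\setminus\C$ lies in some $\E(\pi)$. Then $\G\cap\C\subseteq\N(\pi)$ for every $\pi$ that occurs. Suppose that two different $\pi,\pi'$ occur, and take $z\in\pi\setminus\pi'$. At least $d_{m-1}$ members of $\C$ contain $z$ and avoid $\pi'$. Hence $|\N(\pi)\cap\N(\pi')|\leq h-d_{m-1}$.
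\end{proof}

\begin{lemma}\label{lemlarge}
Let $n\geq2t+1$. Up to order and isomorphism, an extremal pair for Problem {\rm(ii)} is Construction \ref{con1} or a Frankl pair of type $(0,1)$ or $(1,1)$. An extremal pair for Problem {\rm(iii)} is Construction \ref{con2} or a Frankl pair of type $(1,1)$.
\end{lemma}
\begin{proof}
Let $(\F,\G)$ be extremal. Construction \ref{con2} and the type $(1,1)$ are admissible in both problems, so
\begin{equation}\label{eqlower}
|\F||\G|\geq\max\{h+t,|\F_1(n,t)|\}^2=\big(\max\{c,\lambda\}^2+o(1)\big)m!^2.
\end{equation}
Apply Theorem \ref{thmstab} with $\eta=1/3$, and let $(\A,\B)=(\B(K,a),\B(K,b))$ be the resulting pair. By symmetry, let $a\leq b$. Lemma \ref{lemtypes} and \eqref{eqlower} give
\[
\frac{\lambda^{a+b}}{a!\,b!}\geq\max\{c,\lambda\}^2-o(1),
\]
and so $b\leq1$. If $(\A,\B)$ is admissible, then $|\F||\G|\geq|\A||\B|$, and Theorem \ref{thmstab} (ii) gives $(\F,\G)=(\A,\B)$. Two cases remain.

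\smallskip\noindent{\bf Case 1.} $(a,b)=(0,1)$ in Problem (iii).

Here $|K|=t+1$ and $|\A|=(m-1)!$. Also $\lambda\geq c^2-o(1)>1/3$. Every member of $\B$ contains $K\setminus\{z\}$ for some $z\in K$.

Suppose that some $\sigma\in\F$ misses at least two cells of $K$. Then $\sigma$ misses at least two cells of $K\setminus\{z\}$ for all but at most two $z$. Lemma \ref{lemcoset} (i) gives $|\G\cap\B|\leq(t+3)m!/2$. So $|\F||\G|\leq(\lambda/2+o(1))m!^2$. This contradicts \eqref{eqlower}, since $\max\{c,\lambda\}^2\geq c\lambda$ and $c>1/2$.

Thus every member of $\F$ misses at most one cell of $K$. Let $z\in K$. As $\F$ is non-trivial, some $\sigma\in\F$ misses a cell of $K\setminus\{z\}$. Exactly $h$ permutations containing $K\setminus\{z\}$ agree with $\sigma$ in at least $t$ places, and all members of $\A$ are among them. Consequently
\[
|\G\cap\B|\leq(m-1)!+(t+1)\big(h-(m-1)!\big)=(t+1)h-t(m-1)!\leq(t+2/3)h,
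\]
where we used $t(m-1)!\geq m!/3\geq h/3$. By \eqref{eqsmall}, $|\F_1(n,t)|\geq(t+1-1/t)(m-1)!$. Hence
\[
|\F||\G|\leq(1-n^{-10})^{-2}(t+2/3)(m-1)!\,h<h\,|\F_1(n,t)|,
\]
again contradicting \eqref{eqlower}. So this case does not occur.

\smallskip\noindent{\bf Case 2.} $(a,b)=(0,0)$.

We may take $\A=\B=\C$. Both $|\F\setminus\C|$ and $|\G\setminus\C|$ are at most $\xi:=2n^{-10}m!$, and $2\xi<d_{m-1}$.

In Problem (iii), neither family is contained in $\C$, so both have size at most $h+\xi$ by Lemma \ref{lemcoset}. Apply Lemma \ref{lemcoset} (ii) in both directions. Its first alternative would give
\[
|\F||\G|\leq(h+\xi)(h-d_{m-1}+\xi)<h^2,
\]
contrary to \eqref{eqlower}. So $\F\subseteq\N(\pi')\cup\E(\pi)$ and $\G\subseteq\N(\pi)\cup\E(\pi')$ for some $\pi,\pi'$. By \eqref{eqlower}, both inclusions are equalities, and we have Construction \ref{con2}.

In Problem (ii), we have $|\F||\G|\geq h(m!+t)>(h+\xi)^2$. So exactly one of the families is contained in $\C$, say $\F$. Since $(h-d_{m-1})(m!+\xi)<h\cdot m!$, Lemma \ref{lemcoset} (ii), with the families exchanged, gives $\F\subseteq\N(\pi)$ and $\G\subseteq\C\cup\E(\pi)$ for some $\pi$. Both inclusions must be equalities, and we have Construction \ref{con1}.
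\end{proof}

\subsection{The range $n\leq2t$}
\begin{lemma}\label{lemsmall}
Let $n\leq2t$. Every extremal pair for Problem {\rm(ii)} is a Frankl pair. The same holds for Problem {\rm(iii)} if $m\geq3$, while for $m=2$ the maximum in Problem {\rm(iii)} is $9$.
\end{lemma}
\begin{proof}
The only trivial Frankl pairs are those of type $(0,0)$ and, when $m=2$, of type $(1,1)$. The first type is not optimal by Lemma \ref{lemtypes} (iv), and the second has product $1$. So the assertion on Problem (ii) follows from Theorem \ref{thmmain} (i). Now let $(\F,\G)$ be extremal for Problem (iii). In particular $|\F|,|\G|\geq2$.

\smallskip\noindent{\bf Case 1.} $m\geq4$.

For $0\leq b\leq m-2$, put $b'=\max\{b,1\}$. Since $\lambda\geq1$, \eqref{eqratio} gives
\begin{equation}\label{eqzero}
w(0,b)\leq T(0,b)\leq T(1,b')/\lambda\leq9W_2/\lambda.
\end{equation}
An improper type has product at most
\[
w(0,m)\leq(n)_m\leq(n)_2(n)_{m-2}=T(2,m-2)\leq9W_2.
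\]
Hence $|\F||\G|\geq W_2\geq W/9$, and Theorem \ref{thmstab} gives a Frankl pair $(\A,\B)$, of type $(a,b)$ with $a\leq b$, say. The type is proper because $|\F|,|\G|\geq2$. If $a\geq1$, then $(\A,\B)$ is admissible and so equals $(\F,\G)$.

If $a=0$, then $\A$ is trivial, so $\F\not\subseteq\A$ and $W_2\leq(1-\gamma)w(0,b)$. For $\lambda\geq9$ this contradicts \eqref{eqzero}. For $\lambda<9$ we have $m>n/10$, and Lemma \ref{lemtypes} gives $b=O(1)$ and
\[
W_2\geq(1-o(1))T(1,b')\geq(1-o(1))w(0,b).
\]
This is again a contradiction.

\smallskip\noindent{\bf Case 2.} $m=3$.

Here $|\F||\G|\geq w(1,1)=n^2$.

\begin{claim}
If $|\F|\geq n^{7/8}$, then $|\F|\leq n^{9/8}$, and $\F$ contains a piece of radius $3$ whose centre $K$ satisfies $|K|=n-1$ and $\G\subseteq\B(K,1)$.
\end{claim}

To prove the claim, fix $\tau_0\in\G$. The sets $\sigma\sd\tau_0$ with $\sigma\in\F$ have size $0$, $4$ or $6$. By Lemma \ref{lemexist}, there is a piece $\PP\subseteq\F$ of radius at most $6$ with $|\PP|\geq|\F|/(3r^6)\geq n^{-1/8}|\F|$. Let $K$ be its centre and $(u,a)$ its parameters. As $|\PP|\geq n^{3/4}$, we have $a\geq1$ and $u\geq2$.

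Let $\tau\in\G$. Then $|\tau\sd K|\leq12<r$, so by spreadness some $\sigma\in\PP$ has $\sigma\sd K$ disjoint from $\tau\sd K$. Hence
\[
6\geq|\sigma\sd\tau|=(u+a)+\big(u-a+2|K\setminus\tau|\big),
\]
that is, $\G\subseteq\B(K,3-u)$. If $u=3$ or $u=a=2$, this family is trivial. So $(u,a)=(2,1)$ and $|K|=n-1$. Finally, $|\PP|\leq|\B(K,1)|=n$ gives $|\F|\leq n^{9/8}$, and the claim follows.

We may assume that $|\F|\geq n$. The claim then gives $|\G|\geq n^{7/8}$, so it also applies with the families exchanged. The two pieces have radius $3$, so they have the same centre $K$ by Lemma \ref{lemtwo}. Hence $\F,\G\subseteq\B(K,1)$, and both inclusions are equalities.

\smallskip\noindent{\bf Case 3.} $m=2$.

For distinct $\sigma,\sigma'$, at most three permutations lie within Hamming distance $2$ of both. Indeed, there are two if $\sigma^{-1}\sigma'$ is a transposition or a double transposition, three if it is a $3$-cycle, and none otherwise. So $|\F||\G|\leq9$. The even and the odd permutations of $\{1,2,3\}$ attain this bound.
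\end{proof}

\noindent{\bf Proof of Theorem \ref{thmmain}.}
Part (i) was proved above. The values $h(m!+t)$ and $W_1$ are attained by admissible pairs for Problem (ii). For $m\geq3$, the values $(h+t)^2$ and $W_2$ are attained by admissible pairs for Problem (iii). Conversely, an admissible Frankl pair has product at most $W_1$, respectively $W_2$. Parts (ii) and (iii) now follow from Lemmas \ref{lemlarge} and \ref{lemsmall}.\hfill$\square$

\medskip\noindent{\bf Proof of Corollaries \ref{corthreshold} and \ref{corsingle}.}
The two formulas in Corollary \ref{corthreshold} follow from Lemma \ref{lemlarge}. Put $\mu=cm-t$. Since $|d_i-i!/e|<1$, we have $h=(m-1)!(cm-1/e)+O(1)$. Using \eqref{eqsmall} and $t/m=c-\mu/m$, we find
\begin{align*}
\frac{h(m!+t)-w(0,1)}{m!\,(m-1)!}&=\mu\Big(1-\frac1m\Big)-\frac2e+o(1),\\
\frac{h+t-|\F_1(n,t)|}{(m-1)!}&=\mu\Big(1-\frac1m\Big)-1-\frac2e+o(1).
\end{align*}
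Note that $\kappa=1+1/c$. If $n\geq\kappa t+3$, then $\mu\geq3c>1+2/e$. Both expressions are then positive, and also $h(m!+t)>(h+t)^2>w(1,1)$. If $n\leq\kappa t+1$, then $\mu\leq c<2/e$, and both expressions are negative. This proves Corollary \ref{corthreshold}.

Corollary \ref{corsingle} is the case $\F=\G$ of Lemma \ref{lemlarge}, since the two families in Construction \ref{con2} coincide only when $\pi=\pi'$.\hfill$\square$

\section{The optimal type}\label{sec5}
Theorem \ref{thmtype} (i) is Lemma \ref{lemtypes} (iv), so in this section $m\leq t$. For $0\leq a\leq u$, write
\[
q(u,a)=\frac{d(u,a)}{u!}=\sum_{i=0}^a\frac{(-1)^i}{i!}\cdot\frac{(a)_i}{(u)_i}.
\]
Recall that $q(u,a)\geq1/3$ for $u\geq2$.

\begin{lemma}\label{lemexp}
Let $(a,b)$ be a type with $u:=m-b\geq2$. Then $q(u,a)=e^{-a/u}+O(1/u)$ and
\[
M(a,b)=\binom ka u!\,q(u,a)\Big(1+\frac a{u(t+b+1)}+O\Big(\frac1{ut}\Big)\Big).
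\]
\end{lemma}
\begin{proof}
For $i\leq a$, a factor-by-factor comparison gives $0\leq(a/u)^i-(a)_i/(u)_i\leq i^2/u$. For $i>a$ we have $(a/u)^i\leq i/u$. This proves the first formula.

In \eqref{eqM}, the term $i=a$ is $\binom kau!\,q(u,a)$. For $a\geq1$, the term $i=a-1$ is this quantity times
\[
\frac a{u(t+b+1)}\cdot\frac{q(u-1,a-1)}{q(u,a)}=\frac a{u(t+b+1)}\big(1+O(1/u)\big).
\]
The $i$-th term is at most $\binom ki(n-k+i)!$, and this bound drops by a factor of at least $t$ when $i$ decreases by one. So the remaining terms contribute a relative error $O(t^{-2})$, and $u\leq t$.
\end{proof}

\begin{lemma}\label{lemsuper}
If $m\geq(2+\varepsilon)\sqrt n$ and $0\leq a<b\leq m/2$, then $w(a,b)<M(a,a)M(b,b)\leq W$.
\end{lemma}
\begin{proof}
Write $\nabla\phi(a,b)=\phi(a+1,b+1)-\phi(a+1,b)-\phi(a,b+1)+\phi(a,b)$. It suffices to prove that $\nabla\ln M(a,b)>0$ whenever $a+1,b+1\leq m/2$, since summing this over a square gives the lemma. For such $a$ and $b$, the number $u=m-b$ satisfies $u\geq a+2$ and $u\geq(1+\varepsilon/2)\sqrt n$.

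Consider $\theta_i(u)=(a)_i/(u)_i\leq1$, where $i\leq a$. Its first and second backward differences in $u$ have absolute values
\[
\theta_i(u)\frac i{u-i}\qquad\text{and}\qquad\theta_i(u)\frac{i(i+1)}{(u-i)(u-i-1)}.
\]
Since $u-i\geq u/(i+1)$ and $u-i-1\geq u/(i+2)$, the corresponding differences of $q(u,a)$ are $O(u^{-1})$ and $O(u^{-2})$. Hence $g(u):=q(u-1,a)/q(u,a)$ satisfies $g(u)=1+O(u^{-1})$ and $g(u-1)-g(u)=O(u^{-2})$.

The identity $d(u,a+1)=d(u,a)-d(u-1,a)$ gives $q(u,a+1)/q(u,a)=1-g(u)/u$. Therefore
\[
\nabla\ln q(m-b,a)=\ln\Big(1-\frac{g(u-1)}{u-1}\Big)-\ln\Big(1-\frac{g(u)}u\Big)=-\frac{1+o(1)}{u^2}.
\]
Also $\nabla\ln\binom ka=\ln\frac{k+2}{k+1}\geq1/n$ and $\nabla\ln(m-b)!=0$. The last factor in Lemma \ref{lemexp} contributes $O(1/(ut))=o(1/n)$. So
\[
\nabla\ln M(a,b)\geq\frac{1-o(1)}n-\frac{1+o(1)}{u^2}>0.\qedhere
\]
\end{proof}

\noindent{\bf Proof of Theorem \ref{thmtype}.}
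Let $(a,b)$ be an optimal type with $a\leq b$.

(ii) By Lemmas \ref{lemsuper} and \ref{lemtypes} (iv), it suffices to rule out $b>m/2$. Suppose that $b>m/2$. If $m\geq7\sqrt n$, then $L\leq em/49$, and \eqref{eqcrude} gives
\[
T(a,b)\leq m!^2e^L(eL/b)^b\leq m!^2e^{m/18-m/2}<W,
\]
a contradiction.

Now let $m<7\sqrt n$, and put $f(i)=n^i(m-i)!/i!$. Since $(1-m/n)^m$ is bounded away from $0$, every type $(i,j)$ satisfies $T(i,j)=\Theta(f(i)f(j))$. We have
\[
f(i)f(m-i)=n^m,\qquad\frac{f(i+1)}{f(i)}=\frac n{(i+1)(m-i)}.
\]
The latter ratio decreases for $i<m/2$, and is at most $1/(1+\varepsilon/2)$ for $m/2-n^{1/4}\leq i<m/2$. So $f$ is unimodal on $\{0,\ldots,\lfloor m/2\rfloor\}$. Let $f^*$ be its maximum on this set, and let $f_0=f(\lfloor m/2\rfloor)$. Then $f_0=o(f^*)$, $n^m\leq f_0^2$, and $(f^*)^2=O(W)$ by Lemma \ref{lemtypes} (i). As $a\leq m-b<m/2$, unimodality gives $f(m-b)\geq\min\{f(a),f_0\}$. Therefore
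\[
f(a)f(b)=n^m\frac{f(a)}{f(m-b)}\leq f_0f^*=o(W),
\]
which is again a contradiction.

(iii) Suppose first that $a+b<m$. By Lemma \ref{lemtypes} (i) and \eqref{eqratio},
\[
\frac1{12}\leq\frac{T(a,b)}{T(a+1,b)}=(1+o(1))\frac{(a+1)(m-a)}n\leq1-\frac\varepsilon2.
\]
In particular $a=\Omega(\sqrt n)$, and so $m-a\geq m-b=\Omega(\sqrt n)$. Lemma \ref{lemexp} now gives
\[
\frac{w(a,b)}{w(a+1,b)}=(1+o(1))\frac{T(a,b)}{T(a+1,b)}<1,
\]
a contradiction. Hence $a+b=m$, and the two families are Hamming balls with a common centre.

If $a=1$, then $w(a,b)=|\B(\sigma,m-1)|<|\B(\sigma,m)|=w(0,m)$ for any $\sigma\in S_n$. If $a\geq2$, then Lemma \ref{lemexp} gives
\[
\frac{w(a,b)}{w(0,m)}=(1+o(1))\frac{(n)_a(n)_b}{(n)_m}\cdot\frac{q(a,a)q(b,b)}{q(m,m)}\leq(1+o(1))\,e^{ab/t}\,\frac{q(a,a)q(b,b)}{q(m,m)}.
\]
For $a\leq n^{1/4}$ the right-hand side is at most $3/4+o(1)$, because $ab/t=o(1)$ and $1/3\leq q(i,i)\leq1/2$ for $i\geq2$. For $a>n^{1/4}$ it equals $(1+o(1))e^{ab/t-1}$, and $ab/t\leq m^2/(4t)\leq1-\varepsilon/2$. In both cases the ratio is less than $1$. Thus $(a,b)=(0,m)$.\hfill$\square$

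\end{document}
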